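\documentclass{amsart}

\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Af}{\mathbb{A}_f}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\bL}{\overline{\Lambda}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Or}{O}
\DeclareMathOperator{\SO}{SO}

\begin{document}

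\title[Picard groups of Heisenberg invariant quartics]{Picard groups of Heisenberg invariant quartic surfaces over arbitrary fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A very general complex quartic surface invariant under the Heisenberg group $H_{2,2}$ is known to have a Picard group of rank 16, generated by 320 conics. We replace ``very general'' by an explicit condition on the coefficients, valid over every field of characteristic different from 2. The condition is that the factors of the discriminant give at least 12 independent square classes. More generally, Picard number at least 17, 18, 19 or 20 allows at most 11, 8, 6 or 5 independent classes, and all four bounds are attained. We also determine exactly which systems of relations among the classes force Picard number 16.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a field of characteristic different from 2, and let $H\cong(\ZZ/2\ZZ)^4$ be the group of automorphisms of $\PP^3$ generated by the maps which send $(x,y,z,w)$ to
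\[
(z,w,x,y),\quad (y,x,w,z),\quad (x,y,-z,-w),\quad (x,-y,z,-w).
\]
For $\lambda=(A,B,C,D,E)\in\PP^4(K)$, the polynomial
\begin{multline*}
F_\lambda=A(x^4+y^4+z^4+w^4)+2B(x^2y^2+z^2w^2)\\
+2C(x^2z^2+y^2w^2)+2D(x^2w^2+y^2z^2)+4Exyzw
\end{multline*}
defines an $H$-invariant surface $X_\lambda$, called a \emph{Heisenberg invariant quartic}. When it is smooth we write $\rho(\lambda)$ for its Picard number over $\overline K$. Barth and Nieto \cite{BN} found the members of the family which contain lines. Eklund \cite{Ek} proved that for a very general complex $\lambda$ the Picard group is a lattice $M$ of rank 16 and discriminant $-2^9$, generated by 320 conics. Bouyer gave a second proof and treated several subfamilies \cite{B2}, and showed that the field of definition of the conics has Galois group $(\ZZ/2\ZZ)^{10}$ in general \cite{B1}. The lattices involved are studied further in \cite{FF,GS}, and monodromy computations for the family appear in \cite{PT}. Eklund's theorem excludes countably many hypersurfaces, so it decides nothing about a given surface over $\QQ$. Hilbert irreducibility shows that most such surfaces have Picard group $M$ (see \cite{MP,Te}), and a single surface can be tested by counting points on its reductions \cite{B2,vL}. Here we ask how to read the answer directly from the coefficients.

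The discriminant of $F_\lambda$ has sixteen factors, a cubic form $\Delta$ and fifteen linear forms $f_{ij}$. Let $r(\lambda)$ be the dimension over $\FF_2$ of the subgroup of $K^*/\langle-1,2\rangle K^{*2}$ generated by the fifteen products $\Delta(\lambda)f_{ij}(\lambda)$. Our main result (Theorem~\ref{thm:main}) is that
\[
\rho(\lambda)\geq 16+k\quad\Longrightarrow\quad r(\lambda)\leq k+\binom{6-k}{2}\qquad(1\leq k\leq4).
\]
The four bounds are 11, 8, 6 and 5, and each is attained (Theorem~\ref{thm:sharp}). In particular, \emph{if $r(\lambda)\geq12$, then the geometric Picard group of $X_\lambda$ is $M$, and the surface has exactly 320 conics, which generate it.} A very general complex point has $r=15$ over the field generated by its coordinates, so this contains Eklund's theorem, which we use in the proof. It extends that theorem to all odd characteristics, and over $\QQ$ it can be checked by factoring sixteen integers. We also go beyond counting the relations among the square classes. We list 94 systems of relations and show that $\rho(\lambda)=16$ unless one of them holds. Conversely, each of them is the complete system of relations on a divisor of surfaces with larger Picard number (Theorem~\ref{thm:exact}). The condition is not necessary for an individual surface, since enlarging $K$ can destroy it, but no weaker condition on the relations is sufficient.

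The proof identifies the square classes with the Galois action modulo 4 on a lattice of rank 6. The idea of excluding algebraic classes through a Galois action modulo a small integer is familiar from Zarhin's work on hyperelliptic Jacobians \cite{Za}. For those Jacobians the action modulo 4 is described by square roots of factors of the discriminant \cite{Ye}. For K3 double planes branched along six lines, the action modulo 4 has been used to count points \cite{EJ}.

Sections~\ref{sec:family} and~\ref{sec:lattices} fix notation and collect the results that we quote. Section~\ref{sec:conics} extends the 320 conics to all smooth members. We compute the monodromy modulo 4 in Section~\ref{sec:monodromy} and bound the Picard number in Section~\ref{sec:picard}. Section~\ref{sec:periods} describes the period map, which is used in Section~\ref{sec:optimal} to show that the results are optimal.

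\section{The family of invariant quartics}\label{sec:family}

\subsection{The discriminant}
Put
\begin{align*}
u_0&=A-B-C-D,& u_1&=A-B+C+D,& u_2&=A+B-C+D,\\
u_3&=A+B+C-D,& u_4&=-2A+E,& u_5&=-2A-E,
\end{align*}
so that $\sum u_i=0$ and $\sum u_i^3=-12\Delta$, where
\[
\Delta=A^3-A(B^2+C^2+D^2-E^2)+2BCD.
\]
Let $f_{ij}=u_i+u_j$ for $i\neq j$. Up to signs and powers of 2, these fifteen forms are $A$, $A\pm B$, $A\pm C$, $A\pm D$, and the forms $A\pm B\pm C\pm D\pm E$ with an even number of minus signs in front of $B,C,D$.

We use three classical facts over $\CC$, all recalled in \cite{Ek}. The surface $X_\lambda$ is singular exactly when $\Delta\prod f_{ij}$ vanishes. At a general point of the Segre cubic $\Delta=0$, its singularities are 16 nodes forming an orbit of $H$. Finally, the normalizer of $H$ acts on the family and induces every permutation of $u_0,\dots,u_5$.

\begin{proposition}
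Over any field of characteristic different from 2, the surface $X_\lambda$ is smooth if and only if $\Delta(\lambda)\prod f_{ij}(\lambda)\neq0$.
\end{proposition}
\begin{proof}
Smoothness is detected by the resultant of the partial derivatives of $F_\lambda$. By the complex case, this is a rational constant times a product of positive powers of the sixteen forms. At $\lambda=(1,0,0,0,0)$ the resultant and the forms are all units of $\ZZ[1/2]$. Hence so is the constant.
\end{proof}

We write $\cU\subset\PP^4_{\ZZ[1/2]}$ for the complement of the sixteen divisors.

\subsection{Square classes}
Let $V\cong\FF_2^4$ be the group of even subsets of $\{0,\dots,5\}$ modulo complementation. Its elements are the zero element $o$ and the fifteen pairs $ij$. It carries the symplectic form $\langle a,b\rangle=|a\cap b|\bmod2$. Setting $f_o=\Delta$, we index the sixteen factors by $V$.

Let $\cF_d$ be the space of polynomial functions $V\to\FF_2$ of degree at most $d$. The space $\cF_3$ has dimension 15 and consists of the functions whose support has even size. For $\phi\in\cF_3$, the product $f^\phi$ of the $f_a$ with $\phi(a)=1$ has even degree. Its value at a point of $\cU(K)$ is therefore well defined modulo squares.

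\begin{definition}
The \emph{space of relations} of $\lambda\in\cU(K)$ is
\[
R(\lambda)=\{\phi\in\cF_3: f^\phi(\lambda)\in\langle-1,2\rangle K^{*2}\}.
\]
\end{definition}

Thus $r(\lambda)=15-\dim R(\lambda)$. By Kummer theory, $R(\lambda)$ does not change when $\sqrt{-1}$ and $\sqrt2$ are adjoined to $K$.

Let $q\in\cF_2$ take the value 1 exactly at the six pairs contained in $\{0,1,2\}$ or in $\{3,4,5\}$. It is a quadratic form with polarization $\langle\ ,\ \rangle$. Put $\cC=\cF_1+\FF_2q$. We call the 32 elements of $\cC\setminus\cF_1$ \emph{bent}. For $t=(b,\xi,\eta)\in V\times\FF_2\times\FF_2$ put
\[
\alpha_t=\langle b,\cdot\rangle+\eta,\qquad
\cC_t=\{\xi'q+\langle b',\cdot\rangle+\eta' : \xi\xi'+\langle b,b'\rangle+\eta\eta'=0\}.
\]

\begin{definition}\label{def:special}
The \emph{special subspaces} of $\cF_3$ are the 62 spaces $R_t=\alpha_t\cC_t$ with $\alpha_t\neq0$, and the 32 spaces $R_Q=Q\cF_1$ with $Q$ bent.
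\end{definition}

\begin{lemma}\label{lem:products}
Multiplication by a bent function induces an isomorphism $\cF_1/\cF_0\to\cF_3/\cF_2$, and $\cF_1\cC=\cF_3$. If $\cL\subset\cF_1$ has dimension $j\leq4$, then the span $\cL\cC$ of all products has dimension at least $15-\binom{6-j}2$, with equality if $1\notin\cL$.
\end{lemma}
\begin{proof}
In suitable coordinates a bent function is $x_1x_2+x_3x_4$ modulo $\cF_1$. This gives the first assertion, and the second follows since $\cF_1\cF_1=\cF_2$.

If $1\notin\cL$, choose affine coordinates with $\cL=\langle x_1,\dots,x_j\rangle$. Then $\cL\cF_1$ has dimension $j+6-\binom{4-j}2$, and $\cL q$ contributes $j$ further dimensions. If $\cL=\langle1,x_1,\dots,x_{j-1}\rangle$, then $\cL\cF_1$ has dimension $11-\binom{5-j}2$, and $\cL q$ contributes at least $j-1$ further dimensions. In both cases the sum is $5,9,12,14$ for $j=1,2,3,4$.
\end{proof}

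\section{K3 surfaces and lattices}\label{sec:lattices}

We write $h$ for the hyperplane class and $U$ for the hyperbolic plane. A subscript $p$ on a lattice denotes tensor product with $\ZZ_p$. General references are \cite{Hu} for K3 surfaces and \cite{OM} for quadratic forms.

\begin{theorem}[Eklund \cite{Ek}]\label{thm:eklund}
A very general complex Heisenberg invariant quartic has exactly 320 conics. They generate its Picard group $M$, which has rank 16 and discriminant $-2^9$. The orthogonal complement $T$ of $M$ in $H^2(X,\ZZ)$ consists of the $H$-invariant classes orthogonal to $h$.
\end{theorem}

The lattice of all invariant classes is $U(2)^3\oplus\langle-8\rangle$, see \cite{GS}. After halving the form, $h$ becomes a vector of norm 2 in $U^3\oplus\langle-4\rangle$. Such a vector has divisibility 1, since divisibility 2 would make its norm a multiple of 4. By Eichler's criterion \cite[Proposition 3.3]{GHS} we may assume that it lies in one copy of $U$. Hence
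\[
T\cong U(2)^2\oplus\langle-4\rangle\oplus\langle-8\rangle.
\]
We work with the overlattice $\Lambda=T+4T^*$ and the form $(x,y)=\frac12\,x\cdot y$. Explicitly,
\[
\Lambda=W\oplus\ZZ e\oplus\ZZ c,\qquad W=U\oplus U,\quad (e,e)=-2,\quad (c,c)=-1.
\]
Here $T=W\oplus\ZZ e\oplus\ZZ(2c)$ is the even sublattice of $\Lambda$, and $T^*=\frac12W\oplus\frac14\ZZ e\oplus\frac14\ZZ c$. So $T$ and $\Lambda$ have the same isometries, also over $\ZZ_2$. From now on norms, and the dual $\Lambda^*=\Lambda+\frac12\ZZ e$, refer to $(\ ,\ )$. A bar denotes reduction to $\bL=\Lambda/2\Lambda$. The radical of $\bL$ is spanned by $\bar e$.

\begin{lemma}\label{lem:disc}
An isometry $g$ of $\Lambda_2$ with $g\equiv1\bmod4$ acts trivially on $T^*/T$.
\end{lemma}
\begin{proof}
We have $(g-1)\frac12W\subset2\Lambda_2\subset T_2$. Write $ge=e+4v$ and $gc=c+4v'$. The equations $(gc,gc)=-1$ and $(ge,gc)=0$ show that $(v',c)$ and $(v,c)$ are even. So $v,v'\in T_2$.
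\end{proof}

Let $s_v$ be the reflection in $v$. We normalize the spinor norm by $\theta(s_v)=-(v,v)$, modulo squares. Write $x\wedge y$ for the skew map $z\mapsto(x,z)y-(y,z)x$.

\begin{lemma}\label{lem:spinor}
If $g\in\SO(\Lambda_2)$ and $g\equiv1\bmod4$, then $\theta(g)\in\{1,5\}$. If $x,y\in\Lambda_2$ span a unimodular plane, then $(1+2x\wedge y)(1-2x\wedge y)^{-1}$ is such an element. It has spinor norm 5 and is the identity on the complement of the plane.
\end{lemma}
\begin{proof}
We use the formula $\theta(g)=\det((1+g)/2)$, valid when this determinant is nonzero \cite{Zs}. If $g=1+4Y$ has determinant 1, then $Y$ has even trace, so $\det(1+2Y)\equiv1\bmod4$. For the second element the formula gives $(1+4d)^{-1}$, where $d$ is the Gram determinant of $x,y$, which is odd.
\end{proof}

We also need the main theorem of complex multiplication for K3 surfaces. Let $\Af$ be the ring of finite adeles of $\QQ$. For $\sigma\in\Aut(\CC)$ let $\sigma_*:H^2(X,\widehat\ZZ(1))\to H^2(X^\sigma,\widehat\ZZ(1))$ be the induced isometry.

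\begin{theorem}[Rizov \cite{Ri}, see also \cite{Va}]\label{thm:cm}
Let $X$ be a complex K3 surface of Picard number 20. Let $P$ be its rational transcendental space and $L\subset\CC$ the imaginary quadratic field of Hodge endomorphisms of $P$. Suppose that $\sigma\in\Aut(\CC/L)$ corresponds to the finite idele $s$ of $L$ under the suitably normalized Artin map. Then there is a Hodge isometry $\iota$ from $P$ to the rational transcendental space of $X^\sigma$ such that $\sigma_*=\iota\circ(s/\bar s)$ on $P\otimes\Af$.
\end{theorem}

\section{Conics on the smooth invariant surfaces}\label{sec:conics}

We count a pair of distinct intersecting lines as a conic.

\begin{proposition}\label{prop:conics}
Let $\lambda\in\cU(K)$ and $X=X_{\lambda,\overline K}$. Then $X$ contains 320 distinct conics which generate a primitive sublattice of $\Pic(X)$ isometric to $M$. If $\rho(\lambda)=16$, then $\Pic(X)=M$, the surface has no lines, and these are all of its conics.
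\end{proposition}
\begin{proof}
Theorem~\ref{thm:eklund} applies to the geometric generic fiber over $\cU$. Specialization embeds its Picard lattice $M$ in $\Pic(X)$, compatibly with $h$, with effectivity, and with an isomorphism of the groups $H^2(-,\ZZ_2(1))$, see \cite[Section 3]{MP}. An effective divisor of degree 2 and square $-2$ is a conic, and it is the only effective divisor in its class. This gives the 320 conics.

The module $M_2$ is primitive in $H^2(X,\ZZ_2(1))$, because this holds on the generic fiber. The index of $M$ in its saturation is a power of 2, because the discriminant is. So $M$ is primitive. Finally, every class in $M$ has even degree, and by Theorem~\ref{thm:eklund} exactly 320 classes have degree 2 and square $-2$.
\end{proof}

\section{The monodromy modulo 4}\label{sec:monodromy}

Let $\Gamma\subset\Or(\Lambda)$ be the monodromy group of the family over $\cU(\CC)$. It is generated by the meridians of the sixteen divisors $f_a=0$, and the meridians of one divisor are all conjugate.

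\begin{lemma}\label{lem:reflections}
Every meridian acts as a reflection $s_\delta(x)=x+2(x,\delta)\delta$, where $\delta\in\Lambda$ has norm $-1$. For the Segre cubic, the component of $\delta$ in $W$ is divisible by 2.
\end{lemma}
\begin{proof}
By symmetry it suffices to treat one hyperplane, say $A=0$. The base points of this linear system are the four coordinate points. By Bertini's theorem a general member is smooth elsewhere. In the chart $x=1$ the equation is $A+2By^2+2Cz^2+2Dw^2$ plus higher terms. For $BCD\neq0$ and $A=0$ the point is therefore a node, and it is smoothed to first order by $A$. The group $H$ permutes the four nodes transitively. The stabilizer of our node changes an even number of the signs of $y,z,w$, so it preserves the orientation of the vanishing sphere. Hence the vanishing cycles $\nu_1,\dots,\nu_4$ can be oriented so that they form an orbit of $H$.

At a general point of the Segre cubic there are 16 nodes, permuted freely, so the vanishing cycles $\nu_1,\dots,\nu_{16}$ again form an orbit. If $p$ is one of the nodes, the linear form $\lambda\mapsto F_\lambda(p)$ is nonzero, since the family has no base points. It vanishes on the tangent space of the cubic, as one sees by differentiating along a family of nodal surfaces. Thus a transversal direction smooths each node to first order.

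Let $n\in\{4,16\}$ be the number of nodes and put $\delta=(\nu_1+\dots+\nu_n)/\sqrt n$. Then $\sqrt n\,\delta\in T$ and $(\delta,\delta)=-1$. For $x\in T$ all the numbers $x\cdot\nu_i$ are equal. So the Picard--Lefschetz formula gives the reflection $s_\delta$, and $(x,\delta)\in\frac12\sqrt n\,\ZZ$.

Write $\delta=w+\xi e+\eta c$ with rational coordinates. If $n=16$, pairing with $W$, $e$ and $2c$ gives $w\in2W$ and $\xi,\eta\in\ZZ$. If $n=4$, pairing with $W$ gives $w\in W$, while $2\delta\in T$ gives $2\xi,\eta\in\ZZ$. The equation $(w,w)-2\xi^2-\eta^2=-1$ then forces $\xi\in\ZZ$.
\end{proof}

It follows that $\Gamma$ acts trivially on $\bL$. Hence the class of $\delta$ in $\bL$ depends only on the divisor $f_a=0$. We denote it by $\delta_a$.

\begin{proposition}\label{prop:coordinates}
There is an isomorphism $\bL\cong V\times\FF_2\times\FF_2$ under which
\[
\bar e=(o,1,0),\qquad \delta_a=(a,q(a),1),\qquad
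\bigl((b,\xi,\eta),(b',\xi',\eta')\bigr)=\langle b,b'\rangle+\eta\eta'.
\]
\end{proposition}
\begin{proof}
If $w+\xi e+\eta c$ has norm $-1$, then $\eta$ is odd and $\xi\equiv(w,w)/2\bmod2$. So $\delta_a$ is determined by its component $w_a\in W/2W$, and $(\delta_a,\delta_b)=(w_a,w_b)+1$. By Lemma~\ref{lem:reflections}, $w_o=0$.

Consider a general point of the plane $f_{45}=f_{05}=0$, that is, $A=B+C+D+E=0$. There $BCD\neq0$, so the coordinate points are nodes. By symmetry, so are the base points of $f_{05}=0$, which form the orbit of $(1,1,1,1)$. A nearby smooth surface thus contains eight disjoint vanishing spheres, four for each hyperplane. The two resulting vectors $\delta$ are orthogonal. By symmetry, $(w_{ij},w_{ik})=1$ for all distinct $i,j,k$. In particular $w_{ij}\neq0$ and $w_{ij}\neq w_{ik}$.

The relation $\delta_a=\delta_b$ is invariant under permutations of the indices, as these lift to automorphisms of the family. So $w_{12}=w_{03}$ would imply $w_{12}=w_{04}$, and then $w_{03}=w_{04}$, which is false. Hence $a\mapsto w_a$ is a bijection $V\to W/2W$. A nonzero vector of $W/2W$ pairs nontrivially with exactly eight vectors, so $(w_{ij},w_{kl})=0$ for disjoint pairs. The bijection therefore preserves the symplectic forms, and so it is linear. The function $(w_a,w_a)/2$ differs from $q(a)$ by a linear function, which we absorb into the coordinate $\xi$.
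\end{proof}

In these coordinates $(t,\delta_a)=\alpha_t(a)$. Evaluation at the vectors $\delta_a$ identifies the dual of $\bL$ with $\cC$. The linear forms vanishing at $t$ correspond to $\cC_t$, and those not vanishing at $\bar e$ correspond to the bent functions.

For an isometry $g=1+2Y$ of $\Lambda_2$ put $\psi(g)=Y\bmod2\in\End(\bL)$. This is a homomorphism on the group of isometries congruent to 1 modulo 2. It sends a meridian of $f_a=0$ to the map
\[
J_a:t\mapsto\alpha_t(a)\,\delta_a.
\]
Let $\fg=\psi(\Gamma)$ be the span of the $J_a$. Every element of $\fg$ kills $\bar e$. The matrix coefficients of $J_a$, as functions of $a$, span $\cF_1\cC=\cF_3$. Hence $\fg$ has dimension 15, and its dual is $\cF_3$, where $\phi$ takes the value $\phi(a)$ on $J_a$.

The invariant classes orthogonal to $h$ in $H^2(-,\ZZ_2(1))$ form a lisse sheaf on $\cU$ with stalk $T_2$. So the \'etale fundamental group $\pi_1(\cU)$ acts on $\Lambda_2$. Every $\lambda\in\cU(K)$ then gives an action of the absolute Galois group of $K$.

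\begin{proposition}\label{prop:galois}
Suppose that $-1$ and $2$ are squares in $K$, and let $G\subset\Or(\Lambda_2)$ be the image of the Galois group for a point $\lambda\in\cU(K)$. Then $G$ acts trivially on $\bL$, we have $\psi(G)\subset\fg$, and the annihilator of $\psi(G)$ in $\cF_3$ is $R(\lambda)$. In particular $\dim\psi(G)=r(\lambda)$.
\end{proposition}
\begin{proof}
The group $\pi_1(\cU)$ is a quotient of $\pi_1(\cU_\QQ)$. Each divisor $f_a=0$ is defined over $\QQ$ and geometrically irreducible. So an element $g\in\pi_1(\cU_\QQ)$ conjugates a geometric inertia group of this divisor to another one. This means that $gs_\delta g^{-1}=\gamma s_\delta\gamma^{-1}$ for some $\gamma$ in the closure of $\Gamma$. Then $g\delta=\pm\gamma\delta$, and $g$ fixes $\delta_a$. The $\delta_a$ span $\bL$, so $\pi_1(\cU)$ acts trivially on $\bL$.

Let $\Phi$ be a linear form on $\End(\bL)$ and let $\phi\in\cF_3$ be its restriction to $\fg$. Then $\Phi\circ\psi$ is a quadratic character of $\pi_1(\cU)$. The scheme $\cU$ is the spectrum of a localization of a polynomial ring over $\ZZ[1/2]$, so its Picard group is trivial. Hence this character is the Kummer character of a unit, that is, of an expression $\pm2^m\prod f_a^{n_a}$ of degree zero. Evaluating on meridians gives $n_a\equiv\phi(a)\bmod2$. Therefore $\Phi$ vanishes on $\psi(G)$ if and only if $f^\phi(\lambda)$ is a square in $K$. The case $\phi=0$ shows that $\psi(G)\subset\fg$, and the general case gives the annihilator.
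\end{proof}

\section{The Picard number}\label{sec:picard}

We attach a special subspace $R[t]$ to every primitive vector $t\in\Lambda_2$. If $\bar t\neq\bar e$, put $R[t]=R_{\bar t}$. By the description of the matrix coefficients above,
\begin{equation}\label{eq:ann1}
R[t]\ \text{ is the annihilator of }\ \{Y\in\fg: Y\bar t\in\FF_2\bar t\}.
\end{equation}
If $\bar t=\bar e$, then $\tau=t/2$ lies in $\Lambda_2^*$. It defines a linear form $\bar\tau$ on $\bL$ with $\bar\tau(\bar e)=1$, so $Q(a)=\bar\tau(\delta_a)$ is bent. In this case put $R[t]=R_Q$. Then
\begin{equation}\label{eq:ann2}
R[t]\ \text{ is the annihilator of }\ \{Y\in\fg:\bar\tau\circ Y=0\}.
\end{equation}

\begin{lemma}\label{lem:eigen}
Let $G$ be as in Proposition~\ref{prop:galois}. If $gt=\pm t$ for all $g\in G$, then $R[t]\subset R(\lambda)$.
\end{lemma}
\begin{proof}
We have $\psi(g)\bar t=0$ if $gt=t$, and $\psi(g)\bar t=\bar t$ if $gt=-t$. For $\bar t\neq\bar e$ we conclude by \eqref{eq:ann1}. If $\bar t=\bar e$, then $\psi(g)\bar t=0$, so $g$ fixes $t$ and $\tau$. Hence $\bar\tau\circ\psi(g)=0$, and we conclude by \eqref{eq:ann2}.
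\end{proof}

\begin{theorem}\label{thm:main}
Let $K$ be a field of characteristic different from 2 and let $\lambda\in\cU(K)$.
\begin{enumerate}
\item If $\rho(\lambda)>16$, then $R(\lambda)$ contains a special subspace.
\item If $\rho(\lambda)\geq16+k$ with $1\leq k\leq4$, then $r(\lambda)\leq k+\binom{6-k}2$.
\end{enumerate}
\end{theorem}
\begin{proof}
We may assume that $-1$ and $2$ are squares in $K$. The $H$-invariant divisor classes orthogonal to $h$ form a negative definite lattice of rank $\rho(\lambda)-16$. The Galois group acts on it through a finite group. Intersecting its $\QQ_2$-span with $\Lambda_2$ gives a direct summand of $\Lambda_2$ on which $G$ acts through a finite group.

For $g\in G$ we have $g^2\equiv1\bmod4$, and an automorphism of finite order congruent to 1 modulo 4 is trivial. So on this summand the elements of $G$ are commuting involutions, and the maps $(1-g)/2$ are commuting integral idempotents. The summand therefore has a basis of common eigenvectors of $G$, with eigenvalues $\pm1$. Lemma~\ref{lem:eigen} now gives (1).

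For (2), take $k$ vectors $t_1,\dots,t_k$ of this basis. Let $\Pi\subset\bL$ be the span of the $\bar t_i$, and put $\cL=\{\alpha_t:t\in\Pi\}$. Let $S=\psi(G)$, and let $S_0\subset S$ consist of the maps which vanish on $\Pi$. The elements of $S$ act diagonally on the basis $\bar t_i$, so $\dim S/S_0\leq k$. Moreover $S_0$ is annihilated by $\cL\cC$.

If $\bar e\notin\Pi$, then $\dim\cL=k$. Lemma~\ref{lem:products} gives $\dim S_0\leq\binom{6-k}2$, as required.

Suppose that $\bar e=\sum_{i\in I}\bar t_i$. Then $\dim\cL=k-1$. Since $S$ kills $\bar e$, it kills every $\bar t_i$ with $i\in I$. Hence $\dim S/S_0\leq k-1$, and $G$ fixes $t=\sum_{i\in I}t_i$. By Lemma~\ref{lem:eigen}, $S$ is annihilated by a space $Q\cF_1$ with $Q$ bent. This space maps onto $\cF_3/\cF_2$, which has dimension 4, whereas the image of $\cL\cC$ there has dimension at most $k-1$. Using Lemma~\ref{lem:products} again, we get
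\[
\dim S_0\leq\binom{7-k}2-(5-k)=\binom{6-k}2+1.
\]
In both cases $r(\lambda)=\dim S\leq k+\binom{6-k}2$.
\end{proof}

Together with Proposition~\ref{prop:conics} this gives the following.

\begin{corollary}\label{cor:main}
Suppose that $r(\lambda)\geq12$, or that $R(\lambda)$ contains no special subspace. Then $X_{\lambda,\overline K}$ has Picard lattice $M$. It has no lines and exactly 320 conics, and the conics generate the Picard group.
\end{corollary}

The fifteen linear factors are pairwise nonproportional in every odd characteristic. So the corollary applies to the generic member of the family over each such prime field, where $r\geq14$.

\begin{example}
Take $K=\QQ$ and $\lambda=(1,4,12,18,32)$. Up to signs and powers of 2, the linear factors have the values
\[
1,\ 3,\ 5,\ 11,\ 13,\ 17,\ 19,\ 67,\ 3,\ 7,\ 57,\ 23,\ 41,\ 35,\ 29,
\]
and $\Delta=2269$ is prime. The value 1 and twelve distinct odd primes occur, so $r(\lambda)=12$. Hence the surface
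\begin{multline*}
x^4+y^4+z^4+w^4+8(x^2y^2+z^2w^2)+24(x^2z^2+y^2w^2)\\
+36(x^2w^2+y^2z^2)+128xyzw=0
\end{multline*}
has geometric Picard lattice $M$.
\end{example}

\begin{example}
Special subspaces can be seen on the known divisors of surfaces with larger Picard number. On the hyperplane $u_4=u_5$, the four products $f_{4i}f_{5i}$ with $0\leq i\leq3$ are squares. These relations span a space $R_t$ with $t=(45,\xi,0)$.

By \cite{BN}, the surfaces containing a line are parametrized by the Nieto quintic and ten quadric cones. The quintic is the zero locus of the fifth elementary symmetric function $\mathrm e_5(u)$. The identity
\[
\prod_{j\neq i}f_{ij}=\mathrm e_5(u)-4\Delta u_i^2
\]
shows that on the quintic the six products $-\Delta\prod_{j\neq i}f_{ij}$ are squares. These relations span a space $R_t$ with $t=(o,\xi,1)$. One of the cones is $CD=A(B+E)$. On it we have $(A+C)(A+D)=A(A+B+C+D+E)$, which is one of the relations in a space $R_Q$.
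\end{example}

\section{The period map}\label{sec:periods}

In this section we work over $\CC$. Let $\DD$ be the connected component of
\[
\{\omega\in\PP(\Lambda\otimes\CC):(\omega,\omega)=0,\ (\omega,\bar\omega)>0\}
\]
which contains the period of the base fiber. Let $\Or^+(\Lambda)$ be its stabilizer, and let $\widetilde\cU\to\cU(\CC)$ be the monodromy covering, with group $\Gamma$.

\begin{lemma}\label{lem:torelli}
Let $\lambda,\lambda'\in\cU(\CC)$, and let $j:H^2(X_\lambda,\ZZ)\to H^2(X_{\lambda'},\ZZ)$ be an $H$-equivariant Hodge isometry which preserves $h$. Then $\lambda=\lambda'$, and $j$ is the identity on $T$.
\end{lemma}
\begin{proof}
By the Torelli theorem, $j$ is induced by a unique isomorphism. It is a projective transformation, and by uniqueness it commutes with $H$. Its commutators with the matrices of $H$ define a character of $H$. The commutator pairing on $H$ is nondegenerate, so after multiplying by an element of $H$ we may assume that this character is trivial. By Schur's lemma the transformation is then trivial. Thus $j$ is induced by an element of $H$.
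\end{proof}

\begin{proposition}\label{prop:periods}
The period map identifies $\widetilde\cU$ with the complement $\DD^\circ$ of a proper closed analytic subset of $\DD$. The group $\Gamma$ contains every $g\in\Or^+(\Lambda)$ with $g\equiv1\bmod4$.
\end{proposition}
\begin{proof}
If two points of $\widetilde\cU$ have the same period, then parallel transport between them satisfies the hypotheses of Lemma~\ref{lem:torelli}. So the points coincide. Both manifolds have dimension 4, and hence the period map is an open embedding.

Let $\Gamma'\subset\Or^+(\Lambda)$ be the principal congruence subgroup of level 4, which is torsion free. The quotient $\cU'=(\Gamma\cap\Gamma')\backslash\widetilde\cU$ is a finite covering of $\cU(\CC)$. By Borel's theorem \cite{Bo}, the map $\cU'\to\Gamma'\backslash\DD$ is algebraic. A dominant morphism of smooth varieties has an image of finite index on fundamental groups, so $\Gamma\cap\Gamma'$ has finite index in $\Gamma'$. Applying Borel's theorem again, $\cU'$ is Zariski open in $(\Gamma\cap\Gamma')\backslash\DD$. This proves the first assertion.

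Let $g\in\Gamma'$. By Lemma~\ref{lem:disc}, $g$ extends to an isometry of the K3 lattice which is the identity on $M$. The extension fixes $h$ and commutes with $H$. Choose $\omega$ such that $\omega$ and $g\omega$ both lie in $\DD^\circ$. Let $\mu,\mu'$ be parallel transports from the base fiber to these two points. Lemma~\ref{lem:torelli} applies to $\mu'g\mu^{-1}$, and it gives $g=\mu'^{-1}\mu\in\Gamma$.
\end{proof}

Let $N\subset\Lambda$ be a primitive negative definite sublattice of rank $k\leq3$, with stabilizer $\Gamma_N\subset\Gamma$. Suppose that $\DD_N=\DD\cap\PP(N^\perp\otimes\CC)$ meets $\DD^\circ$. The image of $\DD_N\cap\DD^\circ$ in $\cU(\CC)$ is an irreducible algebraic subvariety $Z_N$, on which $\rho\geq16+k$. The subvarieties with $k=1$ are the \emph{Noether--Lefschetz divisors}, and their union is the locus $\rho>16$. Let $\lambda_N$ be the generic point of $Z_N$, viewed as a point over the function field $\CC(Z_N)$.

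\begin{lemma}\label{lem:generic}
The space $R(\lambda_N)$ is the annihilator of $\psi(\Gamma_N)$.
\end{lemma}
\begin{proof}
Let $Z^\circ\subset Z_N$ be a smooth dense Zariski open subset. Its preimage in $\DD_N$ is the complement of a proper analytic subset, so it is connected. The full preimage in $\DD^\circ$ is the union of its $\Gamma$-translates. These are equal or disjoint, because $Z^\circ$ is smooth. Hence the monodromy group of $Z^\circ$ is the stabilizer of $\DD_N$, which is $\Gamma_N$. The Galois group of $\CC(Z_N)$ thus acts through the closure of $\Gamma_N$, and we apply Proposition~\ref{prop:galois}.
\end{proof}

\section{Surfaces with larger Picard number}\label{sec:optimal}

To prove optimality we must produce enough elements of $\Gamma_N$.

\begin{lemma}\label{lem:lifting}
Let $k\leq3$, and let $\tau_1,\dots,\tau_k$ be pairwise orthogonal vectors of negative norm which form part of a basis of $\Lambda^*$. Let $N$ be the intersection of their rational span with $\Lambda$. Suppose that $N^\perp_p$ contains a unimodular plane for every prime $p$. If $\gamma\in\Gamma$ satisfies $\gamma\tau_i\equiv\pm\tau_i\bmod4\Lambda$ for each $i$, then $\psi(\gamma)\in\psi(\Gamma_N)$.
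\end{lemma}
\begin{proof}
Choose signs so that $\tau_i'=\pm\gamma\tau_i$ is congruent to $\tau_i$ modulo $4\Lambda$. The two systems have the same Gram matrix. It suffices to find $g\in\Or^+(\Lambda)$ with $g\equiv1\bmod4$ and $g\tau_i=\tau_i'$. Indeed, $g\in\Gamma$ by Proposition~\ref{prop:periods}, and then $g^{-1}\gamma\in\Gamma_N$ has the same image under $\psi$ as $\gamma$.

We first find $g_p\in\SO(\Lambda_p)$ of trivial spinor norm with $g_p\tau_i=\tau_i'$, and with $g_2\equiv1\bmod4$. For odd $p$ the lattice $\Lambda_p$ is unimodular. By Witt's theorem over $\ZZ_p$ \cite[\S4]{Kn}, an isometry between two direct summands extends to $\Lambda_p$. Its spinor norm is a unit. A unimodular plane in $N_p^\perp$ represents all units, so reflections in that plane correct the determinant and the spinor norm.

For $p=2$, suppose that $\tau_i'=\tau_i+2^mv_i$ with $v_i\in\Lambda_2$ and $m\geq2$. Equality of the Gram matrices shows that $(\tau_i,v_i)$ is even and that $(\tau_i,v_j)\equiv(\tau_j,v_i)\bmod2$. Choose $x_1,\dots,x_k\in\Lambda_2$ dual to $\tau_1,\dots,\tau_k$, and put
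\[
Y=\sum_ix_i\wedge v_i+\sum_{i<j}(\tau_i,v_j)\,x_i\wedge x_j.
\]
Then $Y\tau_i\equiv v_i\bmod2\Lambda_2$. So the isometry $\exp(2^mY)$ takes $\tau_i$ to $\tau_i'$ modulo $2^{m+1}\Lambda_2$. Repeating this and passing to the limit, we obtain $g_2\in\SO(\Lambda_2)$ with $g_2\equiv1\bmod4$ and $g_2\tau_i=\tau_i'$. Lemma~\ref{lem:spinor}, applied to a unimodular plane in $N_2^\perp$, lets us make its spinor norm trivial.

By Witt's theorem over $\QQ$ there is a rational isometry $g_0$ with $g_0\tau_i=\tau_i'$. The space $N^\perp\otimes\QQ$ is indefinite of dimension at least 3, so every rational square class is the spinor norm of one of its rotations \cite[101:8]{OM}. We may therefore assume that $g_0$ has determinant 1 and trivial spinor norm. Then $g_0^{-1}g_p$ lies in the spinor kernel of $N^\perp\otimes\QQ_p$ for all $p$. By strong approximation \cite[104:4]{OM} there is an element $\kappa$ of the rational spinor kernel which is as close as we like to $g_0^{-1}g_p$ at a given finite set of primes, and integral at all others. For a large enough set, $g=g_0\kappa$ preserves $\Lambda$ and is congruent to 1 modulo 4. It has determinant 1 and trivial spinor norm, so it preserves $\DD$.
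\end{proof}

We will choose lattices $N$ by approximation. The vectors in a congruence class of a lattice have dense directions in the ambient real space. Moreover $\DD^\circ$ is open, so the condition that $\DD_N$ meets $\DD^\circ$ is open in the real span of $N$.

\begin{theorem}\label{thm:exact}
The space of relations at the generic point of a Noether--Lefschetz divisor is a special subspace, and every special subspace occurs. Consequently, for a subspace $R\subset\cF_3$ the following are equivalent:
\begin{enumerate}
\item for every field $K$ of characteristic different from 2, every $\lambda\in\cU(K)$ with $R(\lambda)=R$ has $\rho(\lambda)=16$;
\item $R$ contains no special subspace.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $N=\ZZ t$. We show that $R(\lambda_N)=R[t]$. The inclusion $R[t]\subset R(\lambda_N)$ follows from Lemma~\ref{lem:eigen}.

Put $\tau=t$ if $\bar t\neq\bar e$, and $\tau=t/2$ otherwise. Then $\tau$ is primitive in $\Lambda^*$. The reduction of $N^\perp$ modulo $p$ is a hyperplane in $\Lambda/p\Lambda$, where the form has rank at least 5. The form on this hyperplane has rank at least 3, so $N_p^\perp$ contains a unimodular plane.

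Let $\gamma\in\Gamma$ be such that $\psi(\gamma)$ is annihilated by $R[t]$. If $\bar t\neq\bar e$, then \eqref{eq:ann1} gives $\gamma t\equiv\pm t\bmod4\Lambda$. If $\bar t=\bar e$, then \eqref{eq:ann2} gives $\gamma\tau=\tau+4v$ with $v\in\Lambda^*$. Comparing norms, $(\tau,v)=-2(v,v)$ is an integer. As $\tau$ generates $\Lambda^*/\Lambda$, this means that $v\in\Lambda$. In both cases Lemma~\ref{lem:lifting} gives $\psi(\gamma)\in\psi(\Gamma_N)$. Hence $R(\lambda_N)\subset R[t]$ by Lemma~\ref{lem:generic}.

The space $R[t]$ depends only on $t$ modulo 4, and it does not change when $t$ is multiplied by an odd number. All special subspaces have this form, since replacing $t=e$ by $e+2v$ adds $\alpha_{\bar v}$ to the bent function. By approximation we may choose $t$ in a given class, and then remove its odd content, in such a way that $\DD_N$ meets $\DD^\circ$. So every special subspace occurs.

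Theorem~\ref{thm:main} shows that (2) implies (1). Conversely, suppose that $R$ contains $R[t]$. Adjoin to $\CC(Z_N)$ the square roots of $f^\phi(\lambda_N)$ for all $\phi\in R$. Over this field the point $\lambda_N$ has space of relations $R$, and $\rho(\lambda_N)>16$.
\end{proof}

For higher Picard numbers we use the five classes $\delta_{01},\dots,\delta_{05}$. They are pairwise orthogonal and of norm 1 in $\bL$.

\begin{lemma}\label{lem:vectors}
There are pairwise orthogonal primitive vectors $t_1,\dots,t_4\in\Lambda$ of negative norm with the following properties.
\begin{enumerate}
\item They are orthogonal to a point of $\DD^\circ$.
\item No odd prime divides two of their norms.
\item $\bar t_i=\delta_{0i}$ for $i\leq3$.
\item Their orthogonal complement in $\Lambda_2$ contains vectors $v_4,v_5$ with $\bar v_i=\delta_{0i}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix a point of $\DD^\circ$ and an orthogonal basis of the negative definite real space orthogonal to it. We choose the $t_i$ successively. Each is taken in the orthogonal complement of the previous ones, with direction close to the corresponding basis vector. This gives (1). It remains to see that (2)--(4) can be imposed by congruences which survive division by an odd content.

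If an odd prime $p$ divides exactly one previous norm, then the previous vectors are independent modulo $p$. Their complement modulo $p$ has dimension at least 3 and a radical of dimension 1. So we can require that the new norm is prime to $p$.

Vectors of odd norm split off over $\ZZ_2$, so (3) can be imposed. Once $t_1,t_2,t_3$ are chosen, take $v_4,v_5\in\Lambda_2$ orthogonal to them, with classes $\delta_{04},\delta_{05}$. The complement of these five vectors is spanned by a vector $t^\circ$ of class $\bar e$. Require that $t_4$ is congruent to an odd multiple of $t^\circ$ modulo 4. Then $(t_4,t_4)\equiv2\bmod4$ and $(v_i,t_4)\equiv0\bmod4$. So projecting $v_4$ and $v_5$ orthogonally to $t_4$ does not change their classes.
\end{proof}

\begin{theorem}\label{thm:sharp}
For each $k$ with $1\leq k\leq4$ there are a field $K$ of characteristic zero and a point $\lambda\in\cU(K)$ with $\rho(\lambda)=16+k$ and $r(\lambda)=k+\binom{6-k}2$.
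\end{theorem}
\begin{proof}
The bounds in Theorem~\ref{thm:main} decrease strictly, and $\rho\leq20$ in characteristic zero. So it suffices to find $\lambda$ with $\rho(\lambda)\geq16+k$ and $r(\lambda)\geq k+\binom{6-k}2$. Let $N$ be the saturation of the span of the vectors $t_1,\dots,t_k$ of Lemma~\ref{lem:vectors}.

Suppose first that $k\leq3$. By (2) and (3), the vectors $t_1,\dots,t_k$ are independent in $\Lambda^*/p\Lambda^*$ for every $p$. Also, the form on $N^\perp$ has rank at least $5-k\geq2$ modulo every $p$. So Lemma~\ref{lem:lifting} applies, and $\psi(\Gamma_N)$ contains every $Y\in\fg$ with $Y\bar t_i\in\FF_2\bar t_i$ for all $i$.

The functions $\alpha_{\bar t_i}=\langle0i,\cdot\rangle+1$ have independent linear parts. By Lemma~\ref{lem:products}, the elements of $\fg$ which kill all the $\bar t_i$ form a space of dimension $\binom{6-k}2$. The maps $J_{01},\dots,J_{0k}$ contribute $k$ further dimensions, since $J_{0i}$ fixes $\bar t_i$ and kills the other $\bar t_j$. By Lemma~\ref{lem:generic}, the point $\lambda_N$ has the required properties.

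Now let $k=4$. Let $\lambda\in\cU(\CC)$ be the point whose period is orthogonal to $N$. The surface $X=X_\lambda$ has Picard number 20 and rational transcendental space $P=N^\perp\otimes\QQ$. Put $K=\QQ(\lambda,\sqrt{-1},\sqrt2)$, and let $G$ be the image of its Galois group. We show that $J_{0i}\in\psi(G)$ for $1\leq i\leq5$. These five maps are independent, so this will finish the proof.

We begin with a consequence of Theorem~\ref{thm:cm}. Let $\chi$ be the cyclotomic character. Suppose that all components of $z\in\Or(P\otimes\Af)$ have the same determinant. Then there are $\sigma\in\Aut(\CC)$ and a Hodge isometry $\iota$ of rational transcendental spaces such that
\begin{equation}\label{eq:cm}
\sigma_*=\iota\circ z\ \text{ on }P\otimes\Af,\qquad \chi(\sigma)\in\theta(z)\,\QQ_{>0}\,\Af^{*2}.
\end{equation}
If the determinant is 1, then $z=s/\bar s$ for an idele $s$, by Hilbert's Theorem 90. Here $\theta(z)$ is the norm of $s$, so \eqref{eq:cm} follows from Theorem~\ref{thm:cm} and class field theory. If the determinant is $-1$, write $z=s_vz'$ with $v\in P$, and compose the automorphism obtained for $z'$ with complex conjugation. Both complex conjugation and $s_v$ give rational isometries which interchange the Hodge types $(2,0)$ and $(0,2)$. They change $\chi$ and $\theta$ by $-1$ and by $-(v,v)<0$ respectively. This proves \eqref{eq:cm}.

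Fix $i$ and put $v_i=t_i$ if $i\leq3$. The vector $v_i$ has norm $-1$ modulo 4, so $s_{v_i}$ preserves $\Lambda_2$ and has spinor norm 1 or 5. The vectors $v_4,v_5$ span a unimodular plane in $P\otimes\QQ_2$. By Lemma~\ref{lem:spinor} we may multiply $s_{v_i}$ by a rotation of this plane, if necessary, to obtain $g_2\in\Or(\Lambda_2)$ with
\[
\theta(g_2)=1,\qquad \psi(g_2)=J_{0i},\qquad g_2t_j=\varepsilon_jt_j\quad(1\leq j\leq4),
\]
where $\varepsilon_j=\pm1$.

For odd $p$, choose $j$ such that the three vectors $t_l$ with $l\neq j$ have unit norm. Their complement in $\Lambda_p$ is unimodular of rank 3, and it contains a vector $y\perp t_j$ of unit norm. Define $g_p\in\Or(\Lambda_p)$ to be $\varepsilon_l$ on each $t_l$, to be $\pm1$ on $y$, and to be $\varepsilon_j$ on the complement of these four vectors. Choose the sign on $y$ so that $\det g_p=\det g_2$.

The resulting isometry $g=(g_p)$ acts on $N\otimes\QQ$ by a rational isometry, whose spinor norm is positive. It acts on $P\otimes\Af$ by an element $z$ with constant determinant. Take $\sigma$ as in \eqref{eq:cm}. Then $\chi(\sigma)$ equals $\theta(g)$ times a positive rational number and a square. Both $\chi(\sigma)$ and $\theta(g)$ have even valuation at every prime, so the rational number is a square. As $\theta(g_2)=1$, we conclude that $\sigma$ fixes the eighth roots of unity.

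Choose a monodromy operator $\gamma$ on $H^2(X,\ZZ)$ with $\gamma\equiv g_2\bmod4$ on $\Lambda_2$, which is possible since $J_{0i}\in\psi(\Gamma)$. By Lemma~\ref{lem:disc}, the isometries $\gamma$ on $M$ and $g$ on $T$ combine to an isometry $\tilde g$ of $H^2(X,\widehat\ZZ)$. It fixes $h$ and commutes with $H$. The composite $\sigma_*\tilde g^{-1}$ sends rational divisor classes to rational divisor classes, and it equals $\iota$ on $P$. It is therefore an integral, $H$-equivariant Hodge isometry from $X_\lambda$ to $X_{\sigma(\lambda)}$ which preserves $h$. By Lemma~\ref{lem:torelli}, $\sigma(\lambda)=\lambda$ and $\sigma$ acts on $\Lambda_2$ as $g_2$. Thus $\sigma$ fixes $K$, and $J_{0i}=\psi(g_2)\in\psi(G)$.
\end{proof}

\end{document}
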